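# The Yamabe flow of an arbitrary incomplete edge metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahuaud and Vertman proved short-time existence of the Yamabe flow for edge metrics satisfying several spectral, geometric and curvature conditions. Later existence theorems still restrict the curvature of the link. We construct the flow for every incomplete edge metric and show that one eigenvalue of the link governs what it does to the singularity. We obtain necessary and sufficient conditions for the edge to be preserved, a sharp threshold for uniqueness among all smooth flows, and long-time results.

## 1. Introduction

### 1.1 Setting

Let $(M^n,g)$ be a connected noncompact Riemannian manifold, $n\ge3$, with scalar curvature $R_g$ and Laplacian $\Delta=\operatorname{div}\nabla$. Put
$$p=\tfrac{n+2}{n-2},\quad q=\tfrac1{p-1}=\tfrac{n-2}4,\quad k=\tfrac{n-2}2,\quad a=n-1,\quad L=-a\Delta+qR_g .$$
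The metric $u^{p-1}g$ has scalar curvature $(p-1)u^{-p}Lu$. So $g(t)=u^{p-1}g$ solves $\partial_tg(t)=-R_{g(t)}g(t)$ with $g(0)=g$ exactly when
$$P[u]:=u^{p-1}u_t+Lu=0,\qquad u(\cdot,0)=1 .$$
A *flow* is a smooth positive solution on some $M\times[0,T')$. No condition at the singular set is implied. We write $v\asymp w$ if $v/w$ lies between two positive constants.

For edge metrics, $M$ is the interior of a compact manifold with boundary defining function $x$. The boundary fibres over a closed manifold $B^b$ with closed fibre $F^f$, where $f\ge1$ and $n=1+b+f$. Replacing $B$ by a finite cover, we take $F$ connected. The base $B$ may be disconnected. Collapsing the fibres gives $\overline M=M\cup B$.

We call $g$ an *edge metric* if, in local trivialisations $(x,y,z)$,
$$g=dx^2+h_{ij}(y)\,dy^idy^j+x^2\kappa_y+e .$$
Here $h$ is a metric on $B$ and $\kappa_y$ is a smooth family of fibre metrics. The components of $e$ in the coframe $dx,dy,x\,dz$, and all their derivatives along $x\partial_x,x\partial_y,\partial_z$, are $O(x^\epsilon)$ for some $\epsilon\in(0,\frac12]$. This class contains the metrics of [BV1]. One has
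$$R_g=x^{-2}\big(R_{\kappa_y}-f(f-1)\big)+O(x^{\epsilon-2}).\tag{1.1}$$

### 1.2 Previous results

These are the best results known to me, quoted from memory.

* Bahuaud–Vertman [BV1] prove short-time existence for "feasible" edge metrics with Hölder regular scalar curvature. Feasibility includes a submersion condition, isospectral fibres and a spectral gap. In [BV2] they add uniqueness, and long-time existence and convergence in the negative case.
* Shao [Sh] and Roidos [Ro] prove short-time existence by maximal regularity, for special classes of incomplete and conic metrics.
* Lye–Vertman [LV] and Carron–Lye–Vertman [CLV] prove long-time existence on stratified spaces with positive Yamabe constant. They assume $R_g\in L^\infty$, respectively $R_g\in L^r$ with $r>n/2$. Convergence at low energy is proved in [CLV].
* Schulz [Sc] treats a smooth closed manifold minus a $b$-dimensional submanifold. An instantaneously complete flow exists if and only if $b>\frac{n-2}2$. Otherwise the singularity stays removable.

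By (1.1), the condition $R_g\in L^r$ with $r>n/2$ forces $R_\kappa\equiv f(f-1)$. Even under that identity, it excludes curvature of size $1/x$ when $f+1\le n/2$.

### 1.3 New results

**Theorem A.** *Every connected noncompact $(M,g)$ has a flow $u$ on an interval $[0,T)$, $0<T\le\infty$, with properties (a)–(c). We call it the minimal flow.*

*(a) Every flow $\tilde u$ satisfies $\tilde u\ge u$ on the common time interval. Moreover $R_{g(t)}\ge-1/t$. If $T<\infty$, then $u(t)\to0$ in $L^1_{loc}$ as $t\to T$.*

*(b) If a flow satisfies $\tilde u\le Cu$ on $M\times[0,t_1]$, then $\tilde u=u$ there.*

*(c) If $\int\zeta L\zeta<0$ for some $\zeta\in C_c^\infty(M)$, then $T=\infty$, and $g(t)/t$ converges in $C^\infty_{loc}$ to a metric of scalar curvature $-1$.*

*(d) A flow with $\tilde u\asymp1$ on some $M\times[0,t_1]$, $t_1>0$, exists if and only if there is a smooth $w\asymp1$ with $Lw$ bounded.*

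In the remaining theorems, **$g$ is an arbitrary edge metric** and $u$ is its minimal flow. Let $\mu(y)$ be the lowest eigenvalue of
$$-\Delta_{\kappa_y}+\tfrac{n-2}{4(n-1)}\big(R_{\kappa_y}-f(f-1)\big),$$
and let $\psi(y,\cdot)>0$ be the eigenfunction with mean value 1. The eigenvalue is simple, so $\mu$ and $\psi$ are smooth. Put $\Lambda=\mu+\frac{(f-1)^2}4$, and define:

* $B_-=\{\Lambda<0\}$;
* $B_0$, the set of isolated cone points ($b=0$) at which $\Lambda=0$;
* $B_+=\big(\{\Lambda>0\}\cup\operatorname{int}\{\Lambda=0\}\big)\setminus B_0$.

Their union is open and dense in $B$. It equals $B$ if $\Lambda$ is nowhere zero or locally constant. The latter holds for cones, for $f=1$, and for isometric fibres. Over $B_+\cup B_0$ put
$$\varphi=x^{\sqrt{\Lambda(y)}-\frac{f-1}2}\,\psi(y,z).$$

**Theorem B (behaviour at the edge).**

*(a) Near each point of $B_+\times(0,T)$ there is $\sigma>0$ such that*
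$$u=\big(A(y,t)+O(x^\sigma)\big)\varphi,\qquad R_{g(t)}=R^0(y,t)+O(x^\sigma),$$
*with $A>0$ and $R^0$ Hölder continuous. In particular, the scalar curvature becomes bounded there instantly.*

*(b) If $y_0\in B_-$, then $T=\infty$, and $g(t)\asymp(1+t/x^2)\,g$ near $y_0$, uniformly in $t\ge0$.*

*(c) If $y_0\in B_0$, then $g(t)\asymp(x\log x)^{-2}g$ near $y_0$, locally uniformly in $t\in(0,T)$.*

**Theorem C (when the edge is preserved).**

*(a) A flow with $\tilde u\asymp1$ for a short time exists if and only if $\mu\equiv0$. In that case $u\asymp1$ on $M\times[0,t_1]$ for every $t_1<T$, and $u$ is the only flow that is bounded on compact time intervals.*

*(b) A flow extending continuously to some $\overline M\times[0,t_1]$, $t_1>0$, exists if and only if $R_\kappa\equiv f(f-1)$. In that case $u$ is continuous on $\overline M\times[0,T)$.*

**Theorem D (uniqueness among all flows).**

*(a) Suppose that on each component of $B$, either $\Lambda<0$ everywhere or $\Lambda\ge b^2/4$ everywhere. Then every flow is a restriction of $u$. This covers every conic metric.*

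*(b) If $\Lambda(y_0)<b^2/4$ for some $y_0\in B_+$, there is a second flow on $[0,T)$.*

Thus, for constant $\Lambda$, the flow is unique if and only if $\Lambda\notin[0,b^2/4)$. For a smooth submanifold $\Lambda=(n-b-2)^2/4$, and this is Schulz's threshold.

**Theorem E (long time).** *Suppose $B=B_+$, and extend $\varphi$ to a smooth positive function on $M$. Then $g(t)$ has finite volume, and the volume-normalised flow exists for all time. One has $T<\infty$ if and only if some metric $w^{p-1}g$ with $w\asymp\varphi$ has uniformly positive scalar curvature. Otherwise the normalised flow converges in $C^\infty_{loc}$, without loss of volume, to a metric of constant scalar curvature $\le0$.*

**Comparison with earlier work.** Theorem C(b) replaces all the hypotheses of [BV1] by the single necessary one. By C(a), the solution of [BV1] is our $u$. Theorems B, D and E apply to links with $R_\kappa\not\equiv f(f-1)$, which [BV1, BV2, LV, CLV] exclude.

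For example, take a cone point whose link has constant scalar curvature. Then $\Lambda=\frac{n-2}{4(n-1)}R_\kappa$.

* If $R_\kappa>0$, the link jumps instantly to the multiple of $\kappa$ with scalar curvature $f(f-1)$. The flow itself produces the condition that earlier papers assume.
* If $R_\kappa=0$, the tip opens into a cusp.
* If $R_\kappa<0$, the tip opens into a cylindrical end.

I do not determine the asymptotics on the nowhere dense set $\partial\{\Lambda=0\}$, and I do not treat convergence in the positive case. The higher regularity at $t=0$ obtained in [BV1] cannot hold in general, because $u_t(\cdot,0)=-qR_g$ may be unbounded.

**Borrowed ideas.** The monotonicity (2.3) is the Aronson–Bénilan estimate, with the scaling proof of Bénilan–Crandall. Lemma 2.2 adapts a convexity argument of Marcus–Véron for elliptic large solutions. The bound $u\asymp\varphi$ is analogous to the global Harnack principle of DiBenedetto–Kwong–Vespri. Lemma 5.1 follows the pattern of Krylov's boundary estimate. The link operator appears in the elliptic theory of Akutagawa–Botvinnik and of [ACM].

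**Standard tools.** We use the elliptic weak Harnack and Harnack inequalities [GT, Theorems 8.18, 8.20], the parabolic Harnack and Hölder estimates of [KS], Schauder estimates, and solvability of uniformly parabolic quasilinear Dirichlet problems [LSU, Ch. V]. In particular, a family of solutions of $P[v]=0$ with local positive upper and lower bounds is precompact in $C^\infty_{loc}$. This holds up to $t=0$ when the initial data are locally constant.

## 2. Proof of Theorem A

**Lemma 2.1.** *(i) Let $\Omega\Subset M$ be open and $Q=\Omega\times(t_0,t_1]$. Let $v_1:\overline Q\to\mathbb R$ and $v_2:\overline Q\to(0,\infty]$ be continuous. In $Q$, suppose $v_2$ is smooth with $P[v_2]\ge0$, and $v_1$ is smooth with $P[v_1]\le0$ where $v_1>0$. If $v_1<v_2$ on the parabolic boundary, then $v_1\le v_2$.*

*(ii) Let $K>0$ and $v_2>0$. Suppose $Lv_2+Kv_2^p\ge0$, and $Lv_1+Kv_1^p\le0$ where $v_1>0$. Then $v_1/v_2$ has no interior maximum greater than 1.*

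*Proof.* (i) Take $t_0=0$. Put $\lambda=1+\eta t$, $\tau=\int_0^t\lambda^{1-p}$ and $v^\sharp=\lambda v_2(\cdot,\tau)$. Then
$$P[v^\sharp]=\lambda P[v_2]+\eta\lambda^{p-1}v_2^p>0 .$$
For small $\eta>0$ we have $v_1<v^\sharp$ on the parabolic boundary. At a first touching point we would get $P[v_1]\ge P[v^\sharp]>0$. So $v_1<v^\sharp$, and we let $\eta\to0$.

(ii) At a maximum $m>1$ we would have $Lv_1\ge mLv_2\ge-Kmv_2^p>-Kv_1^p$. ∎

For time-independent $w>0$,
$$P[(c+Kt)^qw]=(c+Kt)^q(qKw^p+Lw).\tag{2.1}$$

**Local bounds.** On a coordinate ball $\{|\xi|<1\}\Subset M$ let $\rho=1-|\xi|^2$. Since $kp=k+2$, we have $|L\rho^{-k}|\le C\rho^{-kp}$. Since $L\rho^2<0$ near $\rho=0$, we have $L\rho^2\le C\rho^{2p}$. By (2.1) and Lemma 2.1, there is $K$ such that every positive solution $v$ on the closed ball satisfies
$$\begin{aligned}v&\le2(1+Kt)^q\rho^{-k}&&\text{if }v(0)\le1,\\ v&\ge\tfrac14(1-Kt)_+^q\rho^2&&\text{if }v(0)\ge\tfrac12 .\end{aligned}\tag{2.2}$$

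**Approximants.** Exhaust $M$ by smooth connected domains $\Omega_j\Subset\Omega_{j+1}$. The Dirichlet problem for $P[v]=0$ on $\Omega_j$ with smooth positive data is solvable for all time, because on bounded time intervals there are positive barriers. An upper barrier is $(C+Kt)^q$. A lower barrier is a small multiple of the solution of $(-a\Delta+K)w=0$, $w|_{\partial\Omega_j}=1$, with $K\ge q\sup_{\Omega_j}|R_g|$.

Choose $\chi_j\in C_c^\infty(\Omega_j)$ with $0\le\chi_j\le1-1/j$ and $\chi_j=1-1/j$ on $\Omega_{j-1}$. For $i>j$, let the *approximant* $u_{j,i}$ be the solution with data $\chi_j+1/i$ on the parabolic boundary.

By Lemma 2.1, $u_{j,i}$ decreases in $i$ to a limit $u_j$. On a bounded time interval, $u_{j,i'}\le u_{j+1,i}$ for large $i'$. Hence $u_j$ increases to a limit $u$, which is locally bounded by (2.2). Likewise $u_{j,i}\le\tilde u$ for any flow $\tilde u$ and large $i$, so $u\le\tilde u$.

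For an approximant $v$ and $\lambda>1$, Lemma 2.1 gives $v(\cdot,t)\le\lambda v(\cdot,\lambda^{1-p}t)$. Therefore
$$t^{-q}v\text{ is nonincreasing in }t,\qquad Lv+\tfrac qt\,v^p\ge0 .\tag{2.3}$$

**Proof of (a).** By (2.2) and (2.3), $v(t)$ is a supersolution of a linear elliptic equation with locally bounded coefficients. For compact $K_1,K_2\subset M$ and large $j$, the weak Harnack inequality and a chain of balls give
$$\inf_{K_1}v(t)\ge c\int_{K_2}v(t),\tag{2.4}$$
locally uniformly in $t>0$.

Fix a nonzero $\zeta\in C_c^\infty(M)$ with $\zeta\ge0$. The functions $\int\zeta v^p$ are locally equi-Lipschitz in $t$, since their derivatives equal $-p\int vL\zeta$. So $m(t)=\int\zeta u^p$ is continuous, it is the locally uniform limit of $\int\zeta u_j^p$, and $m(0)>0$. Let $T\in(0,\infty]$ be its first zero.

For large $j$, the approximants have uniform positive lower bounds on any given compact subset of $M\times[0,T)$. This follows from (2.2) near $t=0$ and from (2.4) afterwards. Hence $u$ is a flow on $[0,T)$. It satisfies (2.3), which says $R_{g(t)}\ge-1/t$. If $T<\infty$, then (2.4) gives $\int_{K_2}u(t)\le Cm(t)^{1/p}\to0$.

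**Proof of (c).** Some smooth connected $\Omega\Subset M$ has first Dirichlet eigenvalue $-\lambda<0$ for $L$. Let $\zeta$ be the positive eigenfunction with maximum $\frac12$. By (2.1) and Lemma 2.1, applied to the approximants,
$$u\ge(1+\lambda t/q)^q\zeta\quad\text{on }\Omega.\tag{2.5}$$
So $T=\infty$, and $t^{-q}u$ decreases to some $u_\infty\not\equiv0$.

The solutions $s^{-q}u(\cdot,st)$ tend to $t^qu_\infty$ as $s\to\infty$. They are locally bounded above by monotonicity, and below by (2.5) and the weak Harnack inequality. So the convergence is smooth, and $Lu_\infty=-qu_\infty^p$.

**Proof of (d).** If $\tilde u\asymp1$, take $w=\int_0^{t_1}\tilde u\,dt$. Then $pLw=1-\tilde u(t_1)^p$ is bounded.

Conversely, given $w$, choose constants with $0<c_1w<1<c_2w$. For large $K$, the solutions on $\Omega_j$ with constant data 1 lie between $c_1(1-Kt)^qw$ and $c_2(1+Kt)^qw$ for $t\le1/(2K)$. A subsequence converges to the required flow.

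Part (b) is the case $\Theta=0$ of the next lemma.

**Lemma 2.2.** *Let $\tilde u$ be a flow on $[0,t_1]$, $t_1<T$. Put $W=\int_0^tu$ and $D=\int_0^t(\tilde u-u)\ge0$. Let $C>0$, and let $\Theta\ge0$ be smooth on $M$ with $L\Theta$ bounded below. Suppose that for every $\eta>0$ there is a compact subset of $M$ outside which*
$$D\le CW+\eta\Theta\qquad(0\le t\le t_1).$$
*Then $\tilde u=u$ on $[0,t_1]$.*

*Proof.* The operator $\mathcal F[Z]=(Z_t)_+^p+pLZ$ is convex, and $\mathcal F[W]=\mathcal F[W+D]=1$. Hence $\mathcal F[W-D/(2C)]\ge1$. Also $\mathcal F[\lambda Z]\ge\lambda\mathcal F[Z]$ for $\lambda\ge1$.

Choose $K>0$ with $pL\Theta\ge-K$, and put
$$Z=(1+K\eta)\Big(W-\frac D{2C}\Big)+\eta\Theta .$$
Then $\mathcal F[Z]\ge1$. By hypothesis, $Z\ge W/2$ outside a compact set.

Let $W_{j,i}=\int_0^tu_{j,i}$, so that $\mathcal F[W_{j,i}]=(\chi_j+1/i)^p<1$. Take $j$ large and then $i$ large. On $\partial\Omega_j\times(0,t_1]$ we have $W_{j,i}=t/i<Z$. At $t=0$ we have $W_{j,i}\le Z$ and $\partial_tW_{j,i}<Z_t$, so $W_{j,i}<Z$ on $\overline\Omega_j$ for small $t>0$. A first touching point would give $\mathcal F[Z]\le\mathcal F[W_{j,i}]<1$, which is impossible.

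Hence $W\le Z$. Letting $\eta\to0$ gives $D\le0$. ∎

## 3. The operator near the edge

Extend $x$ positively to $M$, and write $\ell=-\log x$ near the edge. Under the substitution $x=rX$, $y=y_1+rY$,
$$r^{-2}g=dX^2+h_{ij}(y_1)dY^idY^j+X^2\kappa_{y_1}+O(r^\epsilon)\quad\text{in }C^\infty_{loc}(\{X>0\}),\tag{3.1}$$
uniformly in $y_1$. This proves (1.1). Applying (2.2) to $r^{-2}g$, with time $t/r^2$, shows that **every** flow satisfies
$$\tilde u^{p-1}\le C(1+t/x^2).\tag{3.2}$$

Formula (3.1) also gives
$$\frac{x^2L}a=-(x\partial_x)^2-(f-1)x\partial_x-x^2h^{ij}\partial_{y^i}\partial_{y^j}-\Delta_{\kappa_y}+\frac qa\big(R_{\kappa_y}-f(f-1)\big)+x^\epsilon\mathcal E ,$$
where $\mathcal E$ has order two in $x\partial_x,x\partial_y,\partial_z$ and bounded coefficients.

Put $\Psi=x^{-k}\psi$ and $\mathcal NU=x^2L(\Psi U)/(a\Psi)$. For $U=U(x,y)$ write $|U|_2=\sum_{|J|\le2}x^{|J|}|\partial^J_{x,y}U|$. Since $k=\frac b2+\frac{f-1}2$,
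$$\mathcal NU=\Lambda U-(x\partial_x-\tfrac b2)^2U-x^2h^{ij}U_{ij}+O(x^\epsilon|U|_2).\tag{3.3}$$
We write $I(\xi)=\Lambda-(\xi-\frac b2)^2$ for the indicial polynomial. Since $k(p-1)=2$,
$$x^2\Psi^{-1}P[\Psi U]=(\psi U)^{p-1}U_t+a\,\mathcal NU.\tag{3.4}$$

On $B_+\cup B_0$ define the smooth functions
$$\nu=\sqrt\Lambda,\qquad\alpha=\tfrac b2+\nu,\qquad\beta=(p-1)\alpha .$$
Then $\varphi=\Psi x^\alpha$, and $\alpha,\beta>0$ on $B_+$. Put
$$\mathcal DH=\frac{x^2L(\varphi H)}{a\varphi}=-x^2(\Delta H+2\nabla\log\varphi\cdot\nabla H)+(\mathcal D1)H .$$
Derivatives of $\alpha(y)$ produce errors $O(x\ell)=O(x^\epsilon)$. So for $H=H(x,y)$, locally uniformly in $y$,
$$\mathcal DH=-(x\partial_x)^2H-2\nu\,x\partial_xH-x^2h^{ij}H_{ij}+O(x^\epsilon|H|_2).\tag{3.5}$$
In particular, for fixed $\delta>0$ and small $x$,
$$\mathcal D1=O(x^\epsilon),\qquad\mathcal Dx^\delta\le-\tfrac{\delta^2}2x^\delta,\qquad\mathcal D\ell^{1/2}\ge\tfrac18\ell^{-3/2}.\tag{3.6}$$
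From now on $v=u/\varphi$. It solves
$$\omega v_t+\mathcal Dv=0,\qquad\omega=a^{-1}x^\beta(\psi v)^{p-1}.\tag{3.7}$$

The next maximum principle needs no boundary condition at $x=0$.

**Lemma 3.1.** *Let $B'\subset B_+$ be compact and $C_0,\sigma>0$. There is $x_0>0$ with the following property. Let $Q$ be relatively open in $M\times(t_0,t_1]$ and contained in $\{x<x_0,\ y\in B'\}$. Let $\overline Q$ be its closure in $M\times[t_0,t_1]$. Suppose $w$ is continuous on $\overline Q$, smooth in $Q$, bounded below, and nonnegative on $\overline Q\setminus Q$. If*
$$(\omega\partial_t+\mathcal D+V)w\ge0\ \text{ in }Q,\qquad\omega\ge0,\quad|V|\le C_0x^\sigma,$$
*then $w\ge0$. The time-independent version also holds.*

*Proof.* By (3.6), choose $x_0$ so that $(\mathcal D+V)\ell^{1/2}>0$ for $x<x_0$. Since $\ell\to\infty$ at the edge, a negative infimum $-m$ of $w/\ell^{1/2}$ is attained in $Q$. At that point the nonnegative function $w+m\ell^{1/2}$ vanishes, so the operator applied to it is $\le0$. But it is positive. ∎

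## 4. Two-sided bounds

### 4.1 The upper bound on $B_+$

The initial value 1 may be much larger than $\varphi$. We handle this with a barrier whose exponent moves in time.

Centre the coordinates at $y_0\in B_+$, and choose $r<1$ with $\{|y|\le r\}\subset B_+$. Put $\rho=r^2-x^2-|y|^2$, and on $\{\rho>0\}$ put $s=x/\rho\ge x$. We have $x\partial_x\log s=1+O(s)$ and $x\partial_y\log s=O(s)$. The second derivatives of $\log s$ along these fields are $O(s+s^2)$. So (3.3) gives, uniformly for exponents $\xi(y)$ bounded in $C^2$,
$$\mathcal Ns^\xi=\big(I(\xi)+O(s^\epsilon+s^2)\big)s^\xi.\tag{4.1}$$

Choose $\theta\in(0,1]$ such that $\alpha_0:=\frac b2+\theta\nu\le k$ on $\{|y|\le r\}$. This is possible because $\frac b2<k$ if $f\ge2$, while $\nu=0$ and $\frac b2=k$ if $f=1$. Note that $\alpha_0>0$. Fix $0<\delta<\min\{\epsilon,(p-1)\min\alpha_0\}$ and put
$$G(s)=2-s^\delta+s^k .$$
Then $G\ge1$ and $G\asymp1+s^k$. Given $\tau>0$, define for $0\le t\le\tau$
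$$U=K\,s^{\alpha_0}\big(Ns^{\alpha-\alpha_0}\big)^{t/\tau}G(s).$$
Fix $K$ with $K\psi>1$. Then $\Psi U\ge K\psi x^{\alpha_0-k}>1$ at $t=0$.

We claim that $P[\Psi U]\ge0$ for large $N$. The exponent $\xi=\alpha_0+\frac t\tau(\alpha-\alpha_0)$ lies in $[\frac b2,\alpha]$. Hence $I(\xi)\ge0$ and $I(\xi+\delta)\le I(\xi)-\delta^2$. Apply (4.1) to the three terms of $s^\xi G$, using $k\ge\epsilon>\delta$. This gives $s_0\in(0,1)$ and $c,C>0$, independent of $N$, with
$$\mathcal NU\ge cs^\delta U\quad(s\le s_0),\qquad\mathcal NU\ge-Cs^2U\quad(s\ge s_0).$$
By (3.4), $P[\Psi U]$ has the sign of
$$\tau^{-1}(\psi U)^{p-1}\log\big(Ns^{\alpha-\alpha_0}\big)+a\,\mathcal NU/U .$$
There are three cases.

1. If $s\ge s_0$ and $N$ is large, the first term is at least $c's^2\log(c'N)$. It dominates the second.
2. If $s\le s_0$ and the logarithm is nonnegative, both terms are nonnegative.
3. If $s\le s_0$ and the logarithm is negative, then $s\le N^{-1/\max\alpha}$ and $U\le3Ks^{\alpha_0}$. The first term is at least $-C's^{(p-1)\alpha_0}|\log s|$, with $C'$ independent of $N$. For large $N$ this is dominated by $acs^\delta$.

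This proves the claim.

The barrier is infinite on $\{\rho=0\}\cap\overline\Omega_j$, and it exceeds $1/i$ on $\partial\Omega_j$ for large $i$. Lemma 2.1 on $\Omega_j\cap\{\rho>0\}$ therefore gives $u_{j,i}\le\Psi U$. Evaluating at $t=\tau$ and using (2.3), we obtain near $y_0$
$$u\le C\Psi x^{\alpha_0}\quad(t\le\tau),\qquad u\le C(t/\tau)^q\varphi\quad(t\ge\tau).\tag{4.2}$$
The same bounds hold for $u_{j,i}$ with $i$ large, with $C$ independent of $j$.

### 4.2 The lower bound on $B_+$

Let $t$ lie in a compact subset of $(0,T)$. By (2.3) and (4.2), $(\mathcal D+V)v\ge0$ near $y_0$, where $V=q\omega/t=O(x^\beta)$.

Take a new small $r$ and $0<\delta<\min\{\epsilon,\min\beta\}$. Put $H=r^2+x^\delta-|y|^2$. For small $x_0$, (3.5) gives $(\mathcal D+V)H\le0$ on $\{x<x_0,\ |y|<2r\}$, and $H<0$ where $|y|=2r$. Choose $c>0$ with $v\ge cH$ on $\{x=x_0\}$. Lemma 3.1 gives $v\ge cH$ throughout. Thus
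$$u\asymp\varphi\quad\text{near each point of }B_+\times(0,T).\tag{4.3}$$

### 4.3 Proof of Theorem B(b)

On the model metric in (3.1) at $y_0$, test the quadratic form of $L$ on
$$X^{-(f-1)/2}\,\psi(y_0,z)\,\zeta_1(\log X)\,\zeta_2(Y),$$
with $\zeta_1,\zeta_2$ compactly supported. Up to a positive factor, the result is
$$\int(\zeta_1'^2+\Lambda\zeta_1^2)\frac{dX}X\int\zeta_2^2+\int X^2\zeta_1^2\frac{dX}X\int|\nabla\zeta_2|^2 .$$
Since $\Lambda(y_0)<0$, this is negative if first $\zeta_1$ and then $\zeta_2$ is sufficiently spread out. So the first Dirichlet eigenvalue is negative on a smooth connected domain $\Omega\Subset\{X>0\}$ containing $\{X=1,Y=0\}$.

As $(r,y_1)\to(0,y_0)$, the metrics (3.1) converge smoothly on $\overline\Omega$ to this model. Their first eigenvalues and normalised eigenfunctions converge too. So for $g$ the eigenvalue is at most $-cr^{-2}$, and the eigenfunction is at least $c$ on $\{x=r,\ y=y_1\}$.

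Now (2.5) gives $T=\infty$ and $u^{p-1}\ge c(1+t/x^2)$ near $y_0$. The upper bound is (3.2). ∎

### 4.4 Proof of Theorem B(c)

Here $\mathcal N=\mathcal D$, and $\mathcal N\ell^{-k}=-(k(k+1)+o(1))\ell^{-kp}$. For small $x_0$ and large $K$, the function $K(1+t)^q\Psi\ell^{-k}$ is a supersolution on $\{x<x_0\}$. It exceeds the approximants at $t=0$ and, by (2.2), at $x=x_0$. So it bounds $u$.

For the lower bound fix $t\in(0,T)$, and put $w=\Psi(c\ell^{-k}-\eta\ell^{1/2})$. For small $c>0$, independent of $\eta>0$, we have $Lw+\frac qtw^p\le0$ where $w>0$, and $w\le u(t)$ at $x=x_0$. Also $w<0$ near the tip. Lemma 2.1(ii) and (2.3) give $w\le u(t)$.

Let $\eta\to0$. The constant $c$ is locally uniform in $t$, so $u\asymp(x\ell)^{-k}$. ∎

## 5. Proof of Theorem B(a)

We work near a point of $B_+\times(0,T)$. There $v\asymp1$ and $\omega\asymp x^\beta$ by (4.3). Put
$$Q_r=\{x<r,\ |y-y_1|<r,\ t_1-r^{\beta(y_1)}<t\le t_1\}.$$

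**Lemma 5.1.** *Let $w$ be smooth and bounded, with $\omega w_t+\mathcal Dw=O(x^{\epsilon'})$ for some $\epsilon'>0$. Then $\operatorname{osc}_{Q_r}w\le Cr^\sigma$ for some $\sigma>0$, locally uniformly in $(y_1,t_1)$.*

*Proof.* Put $2\delta=\min\{\epsilon,\epsilon',\min\beta\}$. The operator $\mathcal P=\omega\partial_t+\mathcal D-(\mathcal D1)$ annihilates constants, and $\mathcal Pw=O(x^{2\delta})$.

Rescale by $x=rX$, $y=y_1+rY$, $t=t_1+r^{\beta(y_1)}S$. On $Q_r$ we have $|\beta(y)-\beta(y_1)|\,|\log r|\le C$, so $\omega r^{-\beta(y_1)}\asymp X^{\beta(y)}$. Thus, where $X$ is bounded below, $\mathcal P$ is uniformly parabolic with bounded coefficients, independently of $r$.

Let $Z=\frac18+X^\delta-|Y|^2+S$. By (3.5), for small $r$,
$$\mathcal PZ\le-\tfrac{\delta^2}2X^\delta+CX^{2\delta}.$$
Fix $\theta>0$ so small that $\theta^\delta\le\frac18$ and $\mathcal PZ\le0$ on
$$Q'=\{X<\theta,\ |Y|<\tfrac12,\ -\tfrac12<S\le0\}.$$
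On $\overline{Q'}$ we have $Z\le1$, and $Z\le0$ where $|Y|=\frac12$ or $S=-\frac12$.

Write $m(r)=\operatorname{osc}_{Q_r}w$. Fix a point with $(X,Y,S)=(\frac12,0,-\frac34)$. One of the two nonnegative functions $\sup_{Q_r}w-w$ and $w-\inf_{Q_r}w$ is at least $m(r)/2$ there. Call it $\hat w$. Since $F$ is connected, the Krylov–Safonov Harnack inequality gives
$$\hat w\ge c\,m(r)-Cr^{2\delta}\quad\text{on }\overline{Q'}\cap\{X=\theta\}.$$

For small $r$, the function $\hat w+2r^\delta-x^\delta-c\,m(r)Z$ is therefore nonnegative on $\overline{Q'}\setminus Q'$. By (3.6) it is a supersolution of $\mathcal P$. By Lemma 3.1 it is nonnegative in $Q'$.

For a fixed small $\theta'$ we have $Q_{\theta'r}\subset Q'$ and $Z\ge\frac1{16}$ on $Q_{\theta'r}$. Hence
$$m(\theta'r)\le(1-\tfrac c{16})\,m(r)+2r^\delta .$$
Iteration proves the lemma. ∎

Applied to $v$, the lemma gives $v=A(y,t)+O(x^\sigma)$ with $A$ positive and Hölder continuous. We may assume $\sigma\le\min\{\epsilon,\min\beta\}$.

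On the rescaled region $\{\frac14<X<1\}$, the interior Hölder estimate for $v$ makes the coefficients of (3.7) uniformly Hölder. Schauder estimates for $v-A(y_1,t_1)$ then give
$$x^\beta|v_t|+x|\nabla v|\le Cx^\sigma.\tag{5.1}$$

**Boundedness of $v_t$.** Let $w=(v(\cdot,t+\eta)-v(\cdot,t))/\eta$. It is bounded for each small $\eta>0$. By (5.1), $|w|\le Cx^{-\beta}$ uniformly in $\eta$. Subtracting (3.7) at the two times gives
$$(\omega\partial_t+\mathcal D+V)w=0,\qquad|V|\le Cx^\beta|v_t(\cdot,t+\eta)|\le Cx^\sigma,$$
again uniformly in $\eta$.

Centre the coordinates at $y_0$, and fix $t_*\in(0,T)$ and a small $r$. Put
$$\delta=\sigma/3,\qquad\zeta=t-t_*+r^2-|y|^2,\qquad H=\zeta^{-N}(1-x^\delta),$$
with $N\delta\ge\max\beta$. On $Q=\{\zeta>x^\delta,\ x<x_0,\ t\le t_*+r^2\}$, formula (3.5) gives
$$(\omega\partial_t+\mathcal D+V)H\ge\zeta^{-N}\big(\delta^2x^\delta-C(x^\sigma+x^{\beta-\delta}+x^{2-2\delta})\big)\ge0$$
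if $x_0$ is small.

Where $\zeta=x^\delta$ or $x=x_0$, we have $|w|\le C'H$ with $C'$ independent of $\eta$. Lemma 3.1, applied to $C'H\pm w$, gives $|w|\le C'H$ in $Q$. Letting $\eta\to0$ shows that $v_t$ is bounded near $(y_0,t_*)$.

Finally, differentiating (3.7) gives
$$\omega(v_t)_t+\mathcal Dv_t=-(p-1)\omega v_t^2/v=O(x^\beta).$$
So Lemma 5.1 applies to $v_t$. Since $R_{g(t)}=-(p-1)v_t/v$, Theorem B(a) follows. ∎

## 6. Proof of Theorem C

**(a) Necessity.** By Theorem A(d) there is $w\asymp1$ with $Lw$ bounded. Centre the coordinates at any $y_0\in B$, and put
$$J=\frac{r^2+x^2+|y|^2}{rx}.$$
The first and second derivatives of $\log J$ along $x\partial_x,x\partial_y$ are bounded uniformly in $r$. Since $I(k)=\mu$, formula (3.3) gives, for $0<\eta<1$,
$$x^2L(\psi J^{\pm\eta})=a\,\psi J^{\pm\eta}\big(\mu+O(\eta+x^\epsilon)\big).$$

We have $J=2$ at $(x,y)=(r,0)$. Each set $\{J\le J_0\}$ is compact in $M$ and lies within distance $O(r)$ of $y_0$. So for fixed $\eta$ and small $r$, the ratio $w/(\psi J^\eta)$ has a local maximum within distance $O(r)$ of $y_0$. At that point
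$$\mu+O(\eta+x^\epsilon)\le\frac{x^2Lw}{aw}=O(r^2).$$
Let $r\to0$ and then $\eta\to0$. This gives $\mu(y_0)\le0$. A minimum of $w/(\psi J^{-\eta})$ gives $\mu(y_0)\ge0$ in the same way.

**Sufficiency.** If $\mu\equiv0$, then $B=B_+$, $\alpha=k$ and $\varphi=\psi$. Taking $\theta=1$ in §4.1 shows that $u$ is bounded on $M\times[0,t_1]$.

For $0<\delta<\epsilon$ we have $\mathcal D(1+x^\delta)\le0$ near the edge. Lemma 3.1, applied to $v-c(1+x^\delta)$ on $\{x<x_0\}\times(0,t_1]$, gives a positive lower bound. Uniqueness follows from Theorem A(b).

**(b) Necessity.** A flow continuous on $\overline M\times[0,t_1]$ is $\asymp1$ for a short time. By (a), $\mu\equiv0$ and the flow is $u$. For $t>0$ we then have $u=(A(y,t)+O(x^\sigma))\psi$. Continuity on $\overline M$ forces $\psi$ to be constant on each fibre. The eigenvalue equation now reads $R_\kappa=f(f-1)$.

**Sufficiency.** Here $\mu\equiv0$ and $\varphi\equiv1$. Theorem B(a) gives continuity for $t>0$.

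For $0<\delta<\epsilon$ and any small $x_1$, the functions $H_\pm=1\pm(2x_1^\delta-x^\delta)$ satisfy $\pm\mathcal DH_\pm\ge0$ on $\{x<x_1\}$. For a short time, $|u-1|\le x_1^\delta$ on the compact set $\{x\ge x_1\}$. Lemma 3.1 then gives $|u-1|\le2x_1^\delta$ on all of $M$ during that time. So $u\to1$ uniformly as $t\to0$. ∎

## 7. Proof of Theorem D

**(a)** Let $\tilde u$ be a flow on $[0,T')$, and let $t_1<t_2<\min\{T,T'\}$. We verify the hypothesis of Lemma 2.2.

Near a component with $\Lambda<0$, (3.2) and Theorem B(b) give $\tilde u\le Cu$. Hence $D\le CW$ there.

Near every other component we claim that $D\le C\varphi$ for $t\le t_1$. At a point of $B_0$ this follows from (3.2), since $\varphi=\Psi$.

Consider then a component in $B_+$ with $I(0)=\Lambda-b^2/4\ge0$. Put $E=\int_0^{t_2}D\,dt$. We have $pLD=-(\tilde u^p-u^p)\le-D_t^p$. Integrate in time, and use Jensen's inequality and $E\le t_2D(t_2)$. This gives
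$$LE+KE^p\le0$$
for some $K>0$. Also $0\le E\le C\Psi$ by (3.2).

Choose $0<\delta<\epsilon$ with $I(\delta)=I(0)+\delta(b-\delta)>0$ on the component. This is possible because either $b\ge1$ or $I(0)>0$. For $0<\eta'\le\eta$ put
$$U=\eta(1+x^\delta)+\eta'\ell .$$
By (3.3), $\mathcal N\ell=I(0)\ell-b+O(x^\epsilon\ell)$. Hence $\mathcal NU\ge-b\eta'$ on $\{x\le x_0\}$, with $x_0$ independent of $\eta,\eta'$. By (3.6) we may also assume $L(\varphi(1-x^\delta))\ge0$ there.

Consequently, if $\eta'$ is small compared with $\eta^p$, the function
$$\overline E=\Psi U+C_1\varphi(1-x^\delta)$$
satisfies $L\overline E+K\overline E^p\ge0$. Choose $C_1$, independently of $\eta,\eta'$, so that $E\le\overline E$ at $x=x_0$. Since $E/\overline E\to0$ at the edge, Lemma 2.1(ii) gives $E\le\overline E$. Letting $\eta\to0$ gives $E\le C_1\varphi$. The claim follows because $D(t)\le E/(t_2-t_1)$ for $t\le t_1$.

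Let $\Theta$ equal $\varphi\ell^{1/2}$ near the components with $\Lambda\ge b^2/4$, and cut it off to zero away from them. By (3.6), $L\Theta$ is bounded below. Lemma 2.2 gives $\tilde u=u$ on the common interval. Theorem A(a) then forces $T'\le T$.

**(b)** Here $b\ge1$, and $I(0)\le-c<0$ on a coordinate ball $\{|y|\le r\}$ about $y_0$. Let $H=r^2-|y|^2-Kx^\delta$ with $0<\delta<\epsilon$. For large $K$, on $\{H>0\}$,
$$\mathcal NH=I(0)H-K\delta(b-\delta)x^\delta+O(x^\epsilon)\le-cH .$$
By (3.4), for small $\eta>0$, the function $\underline u=\eta t^q\Psi H_+$, extended by zero, is a subsolution where it is positive.

Solve $P[\tilde u_j]=0$ on $\Omega_j$ with data $(1+K_jt)^q$. Take $K_j$ so large that these data exceed $\underline u$. Lemma 2.1 gives $\tilde u_j\ge\max\{\underline u,u_j\}$, and (2.2) gives local upper bounds. A subsequence converges to a flow $\tilde u\ge\underline u$ on $[0,T)$.

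For $t>0$ we have $\tilde u\ge c(t)\Psi$ near $y_0$, whereas $u=O(\Psi x^\alpha)$. So $\tilde u\ne u$. ∎

## 8. Proof of Theorem E

**Long-time existence.** The density $(\Psi x^{\alpha_0})^{p+1}dV_g$ is comparable to $x^{(p+1)\alpha_0-b-1}dx\,dy\,dz$. This is integrable because $\alpha_0\ge b/2$ and $\alpha_0>0$. By (4.2), the volume $\mathcal V(t)=\int u^{p+1}$ is finite and continuous on $[0,T)$. If $T<\infty$, then (4.2) and Theorem A(a) give $\mathcal V(t)\to0$ as $t\to T$.

By Section 5, $|u_t|\le C\varphi$ and $|Lu|\le C\varphi^p$, locally uniformly on $(0,T)$. Hence
$$\mathcal V'=(p+1)\int u^pu_t=-(p+1)\int uLu .$$

Green's identity $\int u(t)Lu(t')=\int u(t')Lu(t)$ holds for $t,t'\in(0,T)$. Indeed, by (5.1), a cutoff at $x\asymp r$ produces an error of at most
$$C\int_{x\asymp r}r^{-1}x^{\sigma-1}\varphi^2\,dV_g\le Cr^\sigma .$$
Taking difference quotients of $\int uLu$ now gives
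$$\mathcal V''=2(p+1)\int u^{p-1}u_t^2.\tag{8.1}$$
By Cauchy–Schwarz, $\mathcal V\mathcal V''\ge\frac2{p+1}\mathcal V'^2$. Equivalently, $\mathcal V^{2/n}$ is convex.

If $T<\infty$, convexity gives $\mathcal V^{2/n}\le C(T-t)$. If $T=\infty$, (2.3) gives $\mathcal V^{2/n}\le C(1+t)$. In both cases the normalised time $\int_0^t(\mathcal V/\mathcal V(0))^{-2/n}$ tends to infinity as $t\to T$. So the normalised flow exists for all time.

**Extinction.** Suppose $w\asymp\varphi$ and $Lw\ge cw^p$ with $c>0$. By (2.1), $(C-ct/q)^qw$ is a supersolution. By §4.1, for large $C$ it exceeds the approximants at a fixed time $\tau\in(0,T)$. Lemma 2.1 then gives $T<\infty$.

**The remaining cases.** Let $(\lambda_j,w_j)$ be the first Dirichlet eigenpair of $Lw=\lambda\varphi^{p-1}w$ on $\Omega_j$, with $w_j=1$ at a fixed point.

If some $\lambda_j<0$, Theorem A(c) applies. Since $t^{-q}u\le u(1)\in L^{p+1}$ for $t\ge1$, the rescaled volumes converge too. So the normalised flow converges to a metric of constant negative scalar curvature.

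Otherwise $\lambda_j\downarrow\lambda\ge0$. By the Harnack inequality, a subsequence of $w_j$ converges to a positive solution of $Lw=\lambda\varphi^{p-1}w$. Apply Lemma 3.1 with $V=O(x^\beta)$ and small $\delta$. Near the edge it gives $w_j/\varphi\le C(1-x^\delta)$ and $w/\varphi\ge c(1+x^\delta)$. Thus $w\asymp\varphi$. If $\lambda>0$, we are in the extinction case.

Suppose finally that $\lambda=0$. Then $u/w$ solves a linear parabolic equation with no zeroth-order term. Apply Lemma 3.1 to $\pm(u-mw)/\varphi$ for constants $m$. It shows that the supremum and infimum of $u/w$ on $M\times[\tau,t_1]$ equal those on $\{t=\tau\}\cup\{x\ge x_0\}$. By the strong maximum principle, they equal those at $t=\tau$. So $u\asymp w$ uniformly for $t\ge\tau$, and $T=\infty$.

The convex function $\mathcal V^{2/n}$ is then bounded, hence nonincreasing. By (8.1), $\int_\tau^\infty\!\int u^{p-1}u_t^2<\infty$. Together with the uniform local derivative bounds, this gives $u_t\to0$ locally.

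Every subsequential limit $u_\infty$ therefore satisfies $Lu_\infty=0$ and $u_\infty\asymp w$. By Lemma 3.1, $u_\infty/w$ attains its supremum in $\{x\ge x_0\}$, so it is constant. Dominated convergence determines the constant from $\lim\mathcal V$. Hence the whole flow converges to a scalar-flat metric, without loss of volume. ∎
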